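\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Cz}{\mathcal C_{0\bmod4}}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\title{The structure of graphs without cycles of length 0 modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Hu and Zhang recently gave a recursive characterization of the graphs of maximum size with no cycle of length divisible by $4$. We remove the assumption on the size and characterize all graphs with no such cycle. Their 2-connected blocks arise from three explicit infinite families and three small exceptions by two local operations. It follows that each of these blocks has a plane embedding with at most six odd faces. As applications, we determine the maximum size for every prescribed girth, and we describe the extremal graphs in closed form, both in general and in the 2-connected case.
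\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, except that the weighted graphs introduced below may have parallel edges. We write $v(G)$ and $e(G)$ for the order and size of $G$, and refer to Diestel~\cite{Diestel} for standard terminology. The blocks of a graph are its bridges and its maximal 2-connected subgraphs. Let $\Cz$ be the family of cycles of length divisible by $4$. A graph with no such cycle is \emph{$\Cz$-free}, and $\operatorname{ex}(n,\Cz)$ is the largest size of a $\Cz$-free graph of order $n$.

Bollob\'as~\cite{Bollobas} showed that a graph has only linearly many edges if its cycle lengths miss a residue class containing an even number. Sharp results are known for few classes. The $\Cz$-free graphs were investigated by Dean, Lesniak and Saito~\cite{DLS}, and their maximum size was found only recently.

\begin{theorem}[Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{GLSTVZ}]\label{thm:general}
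For every $n\ge1$, we have $\operatorname{ex}(n,\Cz)=\floor{19(n-1)/12}$.
\end{theorem}

\begin{theorem}[Chu, Park and Ryu~\cite{CPR}]\label{thm:CPR}
A 2-connected $\Cz$-free graph of order $n$ has at most $\floor{(3n-1)/2}$ edges.
\end{theorem}

The graphs attaining these two bounds are called \emph{extremal} and \emph{bound-tight}, respectively. Answering a question of Li, Pan and Shi, Hu and Zhang~\cite{HZ} generated the extremal graphs from seven initial graphs by three operations, and the bound-tight graphs from two initial graphs by four operations. Their theorems concern only graphs of maximum size. Moreover, adding an ear in their constructions requires a condition on all paths between its ends in the graph built so far.

Other structural results also concern special cases. Choi, Chu, Kim and Park~\cite{CCKP} found the $\Cz$-free graphs of minimum degree at least 2 with at most three vertices of degree 2. The bipartite case was studied by Conforti, Cornu\'ejols and Vu\v{s}kovi\'c~\cite{CCV}; see also~\cite{Ueoro}. For the modulus 3, on the other hand, there is a general structure theorem of Gauthier~\cite{Gauthier}. This suggests the following problem.

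\begin{problem}\label{prob}
Describe all $\Cz$-free graphs, with no assumption on their size.
\end{problem}

We solve Problem~\ref{prob}. A \emph{weighted graph} is a loopless multigraph with a weight $w(e)\in\mathbb Z_4$ on each edge. An ordinary graph is a weighted graph with all weights equal to $1$. An \emph{expansion} of a weighted graph is obtained by any number of the following operations.
\begin{enumerate}[label=\textbf{E\arabic*.}]
\item Subdivide an edge, giving the two new edges any weights whose sum is the old weight.
\item Add a parallel copy, with the same weight, of an edge of odd weight.
\end{enumerate}
The \emph{basic graphs} are listed in Definition~\ref{def:basic} and illustrated in Figure~\ref{fig:basic}. They are the rings, the twisted rings, the dumbbells, and three exceptions of order at most six.

\begin{theorem}\label{thm:main}
A 2-connected weighted graph has no cycle of weight $0$ if and only if it is an expansion of a basic graph. In particular, a graph is $\Cz$-free if and only if each of its blocks is $K_2$ or an expansion of a basic graph.
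\end{theorem}

It is known that $\Cz$-free graphs are planar~\cite{GLSTVZ}. Theorem~\ref{thm:main} gives much more.

\begin{theorem}\label{thm:faces}
Every 2-connected $\Cz$-free graph has a plane embedding in which $f_1+f_3\le6$ and $|f_1-f_3|\le2$, where $f_i$ is the number of faces of length $i$ modulo $4$.
\end{theorem}

This leads to the analogue of Theorem~\ref{thm:general} for every girth.

\begin{theorem}\label{thm:girth}
Let $k\ge3$ be odd, and let $(g,c)$ be one of
\[
 (2k-3,5),\qquad(2k-2,1),\qquad(2k-1,1),\qquad(2k,0).
\]
If $g\ge4$ and $n\ge4k-7$, then the maximum size of a $\Cz$-free graph of order $n$ and girth at least $g$ is
\[
 \floor{\frac{k(n-2)+c}{k-1}}.
\]
\end{theorem}

For triangle-free graphs, the maximum is thus $\floor{(3n-5)/2}$. The smaller orders are given in Remark~\ref{rem:small}.

Finally, we replace both recursive constructions of Hu and Zhang by explicit lists. The families $\W_0,\W_1,\W_2$ and the small graphs below are described in Definition~\ref{def:W}, and switching equivalence is recalled in Section~\ref{sec:extremal}. As in~\cite{HZ}, put $D(G)=19(v(G)-1)-12e(G)$.

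\begin{theorem}\label{thm:list}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item A graph is bound-tight if and only if it is switching-equivalent to a member of $\W_1\cup\W_2$.
\item A graph is extremal if and only if it is connected, its blocks $B$ satisfy $\sum_BD(B)\le11$, and each block is switching-equivalent to a graph in the following table.
\[
\begin{array}{c|cccccccc}
B&\text{a member of }\W_j&K_2&T&S_7&S_9&S_{11}&R_9&L_{11}\\ \hline
D(B)&v(B)-1-6j&7&11&6&8&10&8&10
\end{array}
\]
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Planarity and the parity obstructions are taken from~\cite{GLSTVZ}, and residue sets at a 2-vertex cut are used in~\cite{CPR,HZ}. Our dumbbells generalize the ladders with two end pieces that Hu and Zhang obtain, following~\cite{GLSTVZ}, when adjacent vertices of degree 2 are excluded. They also pass to a 3-connected plane graph, whose edges represent paths of length 1 or 2. The main new step is a classification of the 3-connected case for arbitrary weights.

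Section~\ref{sec:prelim} defines the basic graphs and collects the tools. Section~\ref{sec:three} treats the 3-connected case. Theorems~\ref{thm:main} and~\ref{thm:faces} are proved in Section~\ref{sec:general}, and Theorems~\ref{thm:girth} and~\ref{thm:list} in Section~\ref{sec:extremal}.

\section{Preliminaries}\label{sec:prelim}

The weight $w(X)$ of a subgraph is the sum of its edge weights. The words \emph{odd} and \emph{even} always refer to weight, whereas \emph{triangle} and \emph{quadrilateral} refer to the number of edges. The number of edges of a path or cycle $X$ is $\ell(X)$. Two parallel edges form a cycle, called a \emph{digon}, which we regard as 2-connected. A weighted graph is \emph{free} if it has no cycle of weight $0$, and \emph{balanced} if it has no odd cycle.

A \emph{shift} at a vertex adds $2$ to the weights of all incident edges; this is a standard operation on group-labelled graphs~\cite{TY}. It preserves the weight of every cycle. Two weightings are \emph{equivalent} if they differ by shifts and possibly by negating all weights. Equivalence preserves freeness and the parity of each edge. A forest of even edges can be shifted so that all its edges have weight $0$.

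A \emph{theta} consists of three internally disjoint paths with common ends. An \emph{ear} of a cycle $C$ is a path that has its two ends, and no other vertex or edge, in $C$. The vertices of an even cycle fall into at most two \emph{classes}, two vertices being in the same class if the arcs between them are even. In a 2-connected plane graph we identify faces with their boundary cycles. The parity of a cycle is that of the number of odd faces on either side of it. In particular, the number of odd faces is even.

\begin{lemma}[Gy\H{o}ri et al.~{\cite[Lemma~2]{GLSTVZ}}]\label{lem:planar}
A graph with no cycle of length divisible by $4$ is planar.
\end{lemma}

Replacing each edge by a path of suitable length shows that free weighted graphs are planar too. Parts (i) and (iii) of the next lemma are weighted forms of statements in \cite[Lemmas~1 and~6]{GLSTVZ}.

\begin{lemma}\label{lem:parity}
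Let $G$ be a free weighted graph.
\begin{enumerate}[label=\rm(\roman*)]
\item No theta has three even paths. Hence an ear joining two vertices in the same class of an even cycle is odd. If $G$ is balanced, then all three paths of every theta are odd, and $G$ has no subdivision of $K_4$.
\item Let two cycles intersect in exactly one edge $e$ and its ends. If both are even, then $e$ is odd. If both are odd, then $e$ is odd exactly when their weights differ.
\item If disjoint odd cycles $A,B$ are joined by disjoint $A$--$B$ paths $P,Q$, then
\[
 w(A)+w(B)+2w(P)+2w(Q)=0.
\]
If there are three disjoint $A$--$B$ paths, then $w(A)\ne w(B)$, and any two disjoint $A$--$B$ paths have the same parity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among three even paths, two have equal weights, and these form a cycle of weight $0$. In a balanced graph, all paths with given ends have the same parity. In a balanced subdivision of $K_4$, some two branch vertices are joined by an even path, and they are the ends of a theta.

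(ii) The third cycle in the union of the two cycles $C,C'$ is even, so $w(C)+w(C')-2w(e)=2$.

(iii) Two of the four cycles containing $P\cup Q$ in $A\cup B\cup P\cup Q$ are even. They use complementary arcs of $A$ and of $B$, and each has weight $2$. Adding their weights gives the identity. Among three paths, two have the same parity, which gives $w(A)+w(B)=0$ and the last assertion.
\end{proof}

A \emph{network} is a weighted graph $N$ with two distinct \emph{terminals} $s,t$ such that adding a new edge $st$ gives a 2-connected graph $N+st$. Every edge of $N$ lies on an $(s,t)$-path, and the blocks of $N$ form a chain from $s$ to $t$. Let $\R(N)$ be the set of weights of $(s,t)$-paths. This set contains both parities if and only if $N$ is unbalanced, because an odd cycle is joined to $\{s,t\}$ by two disjoint paths.

The \emph{series composition} of two networks identifies one terminal of each and keeps the other two as terminals. The \emph{parallel composition} identifies both pairs of terminals. We use the following classical decomposition; see also~\cite{GLLW}. Its second assertion follows from the first by induction.

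\begin{lemma}[Trakhtenbrot~\cite{Trakhtenbrot}]\label{lem:network}
Let $N$ be a network with at least two edges. Then $N$ is a series or parallel composition of two networks, or $N$ is obtained from $K-st$, for a simple 3-connected graph $K$ containing $st$, by replacing every edge with a network. In particular, if $N+st$ has no subdivision of $K_4$, then $N$ has two parallel edges or a nonterminal vertex of degree $2$.
\end{lemma}

\begin{definition}\label{def:cap}
Let $\varepsilon,\sigma\in\{1,3\}$ and $m\ge3$. Let $Z=z_1\cdots z_mz_1$ be a cycle in which $z_mz_1$ has weight $\varepsilon$ and all other edges have weight $0$. A \emph{cap} is one of the following networks, with terminals $s,t$ in either order.
\begin{enumerate}[label=\textbf{C\arabic*.},start=0]
\item A single even edge $st$.
\item The cycle $Z$ with $t\in V(Z)$, and a new vertex $s$ joined to every vertex of $Z-t$ by an edge of weight $\sigma$. Here $\R=\{\sigma,\sigma+\varepsilon\}$.
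\item The cycle $Z$, a new vertex $s$ joined to $z_1,\ldots,z_i$ by edges of weight $\sigma$, and a new vertex $t$ joined to $z_j,\ldots,z_m$ by edges of weight $1$, where $i\ge2$, $j\le m-1$ and $j\in\{i,i+1\}$. Here $\R=\{\sigma+1,\sigma+1+\varepsilon\}$.
\end{enumerate}
A cap is assigned a \emph{type} $r\in\mathbb Z_4$ such that $\R\subseteq\{r,r+1\}$; only C0 allows a choice. An \emph{arm} is obtained from a cap by any number of the following steps, where $r$ is the current type.
\begin{enumerate}[label=\textbf{A\arabic*.}]
\item Add a \emph{rail edge} of any weight $a$ in series at either terminal. The type becomes $r+a$.
\item Join the terminals by a \emph{rung} whose weight is the odd element of $\{r,r+1\}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:basic}
A weighted graph is \emph{basic} if it is equivalent to one of the following.
\begin{enumerate}[label=\textbf{B\arabic*.}]
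\item A \emph{ring}: a 2-connected plane weighted graph with two odd faces $A,B$ such that every vertex lies on $A\cup B$, every edge outside $A\cup B$ is odd, and every other face has weight $2$.
\item A \emph{twisted ring}: a simple 3-connected plane graph consisting of two disjoint faces $A,B$ and edges of weight $1$ between them, again called \emph{rungs}. One edge of $A$ has weight $1$, one edge of $B$ has weight $3$, and the other edges of $A\cup B$ have weight $0$. The second faces containing these two edges are distinct, and so divide the cyclic sequence of rungs into two \emph{bundles}. Each bundle consists of at most two rungs, or of rungs with a common end.
\item A \emph{dumbbell}: a parallel composition of two arms of types $r$ and $1-r$.
\item A digon of weight $2$, or one of the graphs $\Pi$ and $\Pi'$. Here $\Pi$ is the prism with triangles $a_1a_2a_3$, $b_1b_2b_3$ and edges $a_ib_i$, in which $a_1a_2,a_2a_3,a_3a_1,b_1b_2$ have weight $1$ and the other edges have weight $0$. The wheel $\Pi'$ is obtained from $\Pi$ by contracting $a_3b_3$.
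\end{enumerate}
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=.65pt,every node/.style={font=\small},
 v/.style={circle,fill=black,inner sep=1.2pt},z/.style={densely dashed}]
\begin{scope}
 \draw (54:1.4)--(126:1.4);
 \draw (54:.7)--node[below]{$3$}(126:.7);
 \foreach \r in {.7,1.4}{\draw[z] (126:\r)--(198:\r)--(270:\r)--(342:\r)--(54:\r);}
 \foreach \a in {54,126,198,270,342}{\draw (\a:.7) node[v]{}--(\a:1.4) node[v]{};}
 \node at (0,-1.9){a ring};
\end{scope}
\begin{scope}[xshift=4.6cm]
 \draw (45:1.6)--(135:1.6);
 \draw[z] (135:1.6)--(225:1.6)--(315:1.6)--(45:1.6);
 \draw (225:.7)--node[above]{$3$}(315:.7);
 \draw[z] (315:.7)--(45:.7)--(135:.7)--(225:.7);
 \foreach \a in {45,135,225,315}{\draw (\a:.7) node[v]{}--(\a:1.6) node[v]{};}
 \node at (0,-1.9){a twisted ring};
\end{scope}
\begin{scope}[xshift=9.2cm,yshift=-.3cm]
 \draw (90:1.6)--(210:1.6)--(330:1.6)--cycle (210:.65)--(330:.65);
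 \draw[z] (210:.65)--(90:.65)--(330:.65);
 \foreach \a in {90,210,330}{\draw[z] (\a:.65) node[v]{}--(\a:1.6) node[v]{};}
 \node at (0,-1.6){$\Pi$};
\end{scope}
\begin{scope}[yshift=-4.1cm]
 \draw (54:1.3)--node[above]{$\varepsilon$}(126:1.3);
 \draw[z] (126:1.3)--(198:1.3)--(270:1.3)--(342:1.3)--(54:1.3);
 \foreach \a in {54,126,198,342}{\draw (0,0)--(\a:1.3) node[v]{};}
 \node[v,label=below:$s$] at (0,0){};
 \node[v,label=right:$t$] at (270:1.3){};
 \node at (0,-1.9){a cap C1};
\end{scope}
\begin{scope}[xshift=4.6cm,yshift=-4.1cm]
 \draw (54:1.3)--node[above]{$\varepsilon$}(126:1.3);
 \draw[z] (126:1.3)--(198:1.3)--(270:1.3)--(342:1.3)--(54:1.3);
 \foreach \a in {126,198,270}{\draw (-.5,0)--(\a:1.3) node[v]{};}
 \foreach \a in {270,342,54}{\draw (.5,0)--(\a:1.3) node[v]{};}
 \node[v,label=right:$s$] at (-.5,0){};
 \node[v,label=left:$t$] at (.5,0){};
 \node at (0,-1.9){a cap C2};
\end{scope}
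\begin{scope}[xshift=9.2cm,yshift=-4.1cm]
 \draw (0,0)--(225:1.5)--(315:1.5)--cycle (45:1.5)--(135:1.5);
 \draw[z] (225:1.5)--(135:1.5)--(0,0)--(45:1.5)--(315:1.5);
 \foreach \a in {45,135,225,315}{\node[v] at (\a:1.5){};}
 \node[v] at (0,0){};
 \node at (0,-1.9){$\Pi'$};
\end{scope}
\end{tikzpicture}
\caption{Basic graphs and caps. Dashed edges have weight $0$, and unlabelled solid edges have weight $1$.}
\label{fig:basic}
\end{figure}

The sets $\{r,r+1\}$ and $\{1-r,2-r\}$ have the same odd element. Thus the last step of either arm of a dumbbell can be transferred to the other arm. We may therefore regard a dumbbell as an arm built on a \emph{first cap}, in parallel with a \emph{second cap}, and either cap may be taken first.

A cap is \emph{central} if it is of kind C1 with $t\notin\{z_1,z_m\}$. A \emph{standard wheel} consists of a central cap with $\sigma=\varepsilon=1$ and an edge $st$ of weight $0$. It is a dumbbell. It has exactly one even spoke, and this spoke lies between two odd faces.

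\begin{lemma}\label{lem:sound}
Every expansion of a basic graph is free.
\end{lemma}

\begin{proof}
The operations E1 and E2 create no new cycle weight other than $2$. It suffices to check B1--B4.

An even cycle of a ring has $A$ and $B$ on the same side. Its other side contains no vertex, and is divided by $q-1$ odd chords into $q$ faces of weight $2$, for some $q$. The cycle has weight $2q-2(q-1)=2$.

In a twisted ring, a cycle uses an even number of rungs, and at most two from each bundle. With no rung it is odd, and with two rungs its weight lies in $2+\{0,1\}+\{0,3\}=\{1,2,3\}$. Suppose it uses two rungs from each bundle. Then the two odd faces other than $A,B$ lie on the same side of it. The faces between $A$ and $B$ form four intervals, lying alternately on its two sides. Each side is connected, so each contains one of $A,B$. Hence the cycle is odd.

In a cap, a cycle other than $Z$ uses two or four edges outside $Z$. In the first case its weight is $2$ or $2+\varepsilon$. In the second case the cap is of kind C2, and the cycle contains two disjoint paths of $Z$ from $\{z_1,\ldots,z_i\}$ to $\{z_j,\ldots,z_m\}$. One of them uses $z_mz_1$, so the cycle is odd. By induction, an arm of type $r$ is free and has $\R\subseteq\{r,r+1\}$, since a cycle through a new rung has weight $2$ or $2r+1$. Dumbbells are free because $\{r,r+1\}+\{1-r,2-r\}=\{1,2,3\}$.

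Finally, each cycle of $\Pi$ or $\Pi'$ has one, two or three edges of weight $1$.
\end{proof}

\begin{lemma}\label{lem:normal}
A free weighting of $\Pi$ or $\Pi'$ with the same odd edges as in B4 is equivalent to the weighting in B4. A free weighting of a cap with the same odd edges as that cap becomes a cap after shifts at nonterminal vertices.
\end{lemma}

\begin{proof}
Two odd edges have equal weights if they lie on a cycle whose other edges have weight $0$. In $\Pi$ or $\Pi'$, shift the tree of even edges to weight $0$. The observation then applies to $a_1a_2$ and each other odd edge, and we negate if necessary. In C1 or C2, shift the path $z_1\cdots z_m$ to weight $0$ without shifting at $t$. The observation applies to any two edges joining the same new vertex to $Z$. In C2, we finally shift at all vertices of $Z$ if necessary.
\end{proof}

A shift adds the same constant to all paths with given ends, and negation replaces a type $r$ by $-r-1$. Both respect the rules A1, A2 and B3. Hence a graph equivalent to a dumbbell becomes a dumbbell after shifts at nonterminal vertices of its caps alone.

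\section{The 3-connected case}\label{sec:three}

Throughout this section, $G$ is a free weighted graph that is simple and 3-connected. By Lemma~\ref{lem:planar}, we may fix a plane embedding. We use the following standard facts; see \cite[Chapter~4]{Diestel}. Every face $C$ is an induced cycle, the graph $G-V(C)$ is connected, and each vertex of $C$ has a neighbor in it. Two distinct faces are disjoint or meet in one vertex or one edge. The faces at a vertex $v$ form a wheel with hub $v$ and subdivided rim. Replacing each rim path by an edge of the same weight gives a free wheel $W_v$.

\begin{lemma}\label{lem:wheel}
Let $j$ be the number of odd faces at a vertex $v$. Then $1\le j\le4$, and the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $j=2$, then every even face at $v$ has one odd and one even edge incident with $v$.
\item If $j=3$, then either $v$ has degree $3$ and its edges are all even, or $W_v$ is equivalent to a standard wheel with hub $v$.
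\item If $j=4$, then $W_v$ is equivalent to $\Pi'$. In particular, $v$ lies on no even face.
\end{enumerate}
\end{lemma}

\begin{proof}
A wheel contains a subdivision of $K_4$, so $j\ge1$ by Lemma~\ref{lem:parity}(i). Up to equivalence, the rim of $W_v$ has weight $1$ or $2$, and every spoke has weight $0$ or $1$. The parity of $j$ is that of the rim.

\medskip\noindent
\emph{Case 1. The rim has weight $2$.}
Two spokes of equal weight cut the rim into odd arcs. Otherwise the arcs have weights $0$ and $2$, and one of them completes a cycle of weight $0$. Thus a face with two spokes of equal weight is odd, which proves (i). No three spokes have equal weights, since three odd arcs cannot form an even rim. Hence $j\le4$.

If $j=4$, there are two spokes of each weight, and a rim edge between spokes of different weights is even. The spoke weights cannot alternate, since then all arcs would be even. The odd edges are therefore those of $\Pi'$, and Lemma~\ref{lem:normal} gives (iii).

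\medskip\noindent
\emph{Case 2. The rim has weight $1$.}
Two spokes of total weight $\tau$ cut the rim into an even arc of weight $\alpha$ and an odd arc of weight $1-\alpha$. Both $\tau+\alpha$ and $\tau+1-\alpha$ are nonzero. Hence $\alpha=2$ if both spokes are even, and $\alpha=0$ otherwise.

Let three spokes cut the rim into arcs of weights $x,y,z$. If all three are odd, the three values of $\alpha$ have sum $2(x+y+z)=2$. Otherwise two of them, say $x$ and $y$, are even, and the sum is $x+y+(x+y)=0$. Consequently, \emph{three spokes cut the rim into three odd arcs if and only if at least two of the spokes are even.}

Suppose there are two even spokes $e,e'$. Every other spoke ends on the even arc between them and cuts it into two odd arcs. If there are at least two other spokes, any two of them are separated by an even part of this arc. Applying the criterion to them and $e$ shows that both are odd. Thus either there are just three spokes, all even, and $j=3$; or the face between $e$ and $e'$ is the only odd face at $v$.

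Suppose there is at most one even spoke. The rim cannot be cut into three odd arcs, so it has exactly one odd edge. Its other edges have weight $0$, and the odd edge has weight $1$. If there is an even spoke not meeting this edge, then $W_v$ is a standard wheel and $j=3$. Otherwise $j=1$.
\end{proof}

\begin{lemma}\label{lem:even}
Every even face $C$ is of one of the following kinds.
\begin{enumerate}[label=\rm(\roman*)]
\item It is a quadrilateral with two vertices in each class, and shares an edge with every odd face.
\item It is a triangle with one even edge, its \emph{base}, and two odd edges meeting at its \emph{apex}. The other face containing the base is odd and avoids the apex. All remaining odd faces contain the apex.
\end{enumerate}
\end{lemma}

\begin{proof}
Any three vertices of $C$ are the leaves of a tree whose other vertices lie in $G-V(C)$. The three paths between its leaves have even total weight, so one of them is an even ear. By Lemma~\ref{lem:parity}(i), each class has at most two vertices. Thus $C$ is a quadrilateral or a triangle of the stated shape.

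Let $F$ be an odd face. If $F$ is disjoint from $C$, there are three disjoint $F$--$C$ paths, and two of them end in the same class. One of the two arcs of $F$ completes them to an even ear, a contradiction. Suppose that $F\cap C$ is a single vertex $v$, and that $v'\ne v$ is in the class of $v$. There is a path from $v'$ to $F-v$ through $G-V(C)$, and an arc of $F$ completes it to an even ear with ends $v',v$. This is again impossible. So $F$ shares an edge with $C$, or $C$ is a triangle whose apex lies on $F$. The face across a base is odd by Lemma~\ref{lem:parity}(ii).
\end{proof}

\begin{lemma}\label{lem:allodd}
If every face of $G$ is odd, then $G$ is equivalent to the standard wheel of order $4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}, an edge is odd exactly when its two faces have different weights, and any two faces of equal weight meet. By Lemma~\ref{lem:wheel}, each vertex either has degree 3 and no odd edge, or has degree at most 4 and exactly two odd edges, which are consecutive. Hence the faces of a given weight at a vertex are consecutive, and there are at most three of them. The odd edges form disjoint cycles, and any two faces of equal weight can be linked by crossing even edges only. Thus the odd edges form a single cycle $Y$, with the faces of weight $1$ on one side and those of weight $3$ on the other. Each face contains an odd number of edges of $Y$.

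Let $e_1,\ldots,e_4$ be edges in this order on $Y$, and let $F_1,\ldots,F_4$ be their faces on one side. We claim that $\{F_1,F_3\}\cap\{F_2,F_4\}\ne\varnothing$. Join the midpoints of $e_1,e_3$ by a curve inside $F_1$ if $F_1=F_3$, and otherwise by a curve through $F_1$, a common vertex and $F_3$. Join the midpoints of $e_2,e_4$ in the same way. These curves lie in a disc and have alternating ends, so they meet. If the claim fails, they meet at a vertex on four distinct faces of equal weight, which is impossible.

It follows that each side has at most three faces, and that the edges of $Y$ on any face are consecutive. The number of faces is even, so it is 4 or 6. Suppose it is 6. Each vertex of $Y$ has even edges on exactly one side, so the face along $Y$ changes there on exactly one side. This gives $\ell(Y)=3+3$. But the three faces on one side show that $\ell(Y)$ is odd. Hence $G$ is $K_4$, and Lemma~\ref{lem:wheel}(ii), applied at an end of an odd edge, completes the proof.
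\end{proof}

\begin{proposition}\label{prop:three}
The graph $G$ has two or four odd faces. If it has two, it is a ring. If it has four and no even quadrilateral face, it is equivalent to a standard wheel. Otherwise it is equivalent to a twisted ring, to $\Pi$ or to $\Pi'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:allodd}, we may assume that there is an even face. An apex lies on at most three odd faces by Lemma~\ref{lem:wheel}, so Lemma~\ref{lem:even} shows that there are at most four odd faces. Every vertex lies on one of them. If there are two, then $G$ is a ring by Lemma~\ref{lem:parity}(ii). Assume that there are four.

An even quadrilateral shares its four edges with the four odd faces, so each of its vertices lies on exactly two odd faces. By Lemma~\ref{lem:wheel}(i), its edges are alternately odd and even. An apex $y$ lies on exactly three odd faces and on an even face, so $W_y$ is equivalent to a standard wheel. Every even face at $y$ has two odd edges at $y$, and is therefore a triangle with apex $y$.

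\smallskip
\noindent\textit{Claim 1. All even triangles have the same apex.}

Suppose $y,y'$ are distinct apexes. They lie on two common odd faces $P,Q$, which therefore share the edge $yy'$. No third face contains both. Let $A$ be the third odd face at $y$. It avoids $y'$, so it contains the base of every even triangle at $y'$.

At $y'$ there are three odd faces, of which $P,Q$ are consecutive, and at least one even face. So we may assume that $P$ shares an edge $y'x$ with an even triangle. This edge is odd, and $x\in V(A)\setminus\{y\}$. Now $P$ and $A$ both contain $x$ and $y$, so they share the edge $xy$, and $P$ is the triangle $yy'x$. The only edges at $y$ between two odd faces are $yy'$ and $yx$. Since $W_y$ is equivalent to a standard wheel, exactly one of them is even. Then $P$ is even, a contradiction.

\smallskip
If there is no even quadrilateral, all faces but one contain the apex $y$. The 2-connected graph $G-y$ then has two faces and is a cycle. Hence $G=W_y$, as required.

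Now let $C$ be an even quadrilateral face. Let $A,B$ be the faces across its even edges, and $P,Q$ the faces across its odd edges.

\smallskip
\noindent\textit{Claim 2. If $X,Y$ are disjoint odd faces, then they contain all vertices, and the edges outside $X\cup Y$ join $X$ to $Y$ and all have the same parity. They include the odd edges of every even triangle.}

An even quadrilateral has one edge in $X$ and the opposite edge in $Y$. An even triangle has its apex on one of $X,Y$ and its base on the other. A vertex outside $X\cup Y$ would thus lie on no even face and on at most two odd faces, which is impossible. Since $X,Y$ are induced, all other edges join them. Three of these edges are pairwise disjoint by Menger's theorem, and every other one is disjoint from one of the three. Lemma~\ref{lem:parity}(iii) proves the claim.

\medskip\noindent
\emph{Case 1. $A$ and $B$ are disjoint.}
The edges between $A$ and $B$ are odd, since they include two odd edges of $C$. The faces $P,Q$ divide them into two bundles. An even quadrilateral shares no edge with an even face. By Claims~1 and~2, each bundle therefore has at most two edges or consists of edges with a common end.

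The edges of $A\cup B$ on even faces are even. Each of $A,B$ shares at most one edge with each of $P,Q$, and all four faces are odd. Hence $A$ and $B$ have one odd edge each, one lying on $P$ and the other on $Q$. Shift the even edges to weight $0$, and negate if necessary so that $w(A)=1$. Then $w(B)=3$ by Lemma~\ref{lem:parity}(iii). Any two edges between $A$ and $B$ lie on a cycle whose other edges have weight $0$, so they have equal weights. After shifting at all vertices of $A$ if necessary, $G$ is a twisted ring.

\medskip\noindent
\emph{Case 2. $A$ and $B$ meet, but $P$ and $Q$ are disjoint.}
The edges between $P$ and $Q$ are even, so there is no even triangle by Claim~2. If there were a second even quadrilateral $C'$, a closed curve through $C,P,C',Q$, crossing only their shared edges, would separate $A$ from $B$. Thus $G$ has five faces and is a prism. Write $P=a_1a_2a_3$, $Q=b_1b_2b_3$ and $C=a_1a_2b_2b_1$. Since $P,Q,A$ are odd, the edges $a_1a_3,a_2a_3$ have one parity and $b_1b_3,b_2b_3$ have the other. Up to symmetry, the odd edges are those of $\Pi$, and Lemma~\ref{lem:normal} applies.

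\medskip\noindent
\emph{Case 3. $A$ meets $B$, and $P$ meets $Q$.}
Join the midpoints of the even edges of $C$ by a curve through $A$, a common vertex and $B$. Join those of the odd edges similarly through $P$ and $Q$. The curves meet, so some vertex $h\notin V(C)$ lies on all four odd faces. Every vertex of $C$ shares two faces with $h$, and is joined to $h$ by their common edge. Thus $G=W_h$, which is equivalent to $\Pi'$ by Lemma~\ref{lem:wheel}(iii).
\end{proof}

\begin{lemma}\label{lem:cap}
Let $st$ be an edge of a simple 3-connected graph $K$. Suppose $N=K-st$ has a free weighting with $\R(N)\subseteq\{r,r+1\}$. Then $N$ becomes a cap of kind C1 or C2 after shifts at nonterminal vertices.
\end{lemma}

\begin{proof}
Giving $st$ the weight $1-r$ or $2-r$ makes $K$ free. Call these weightings $K_0$ and $K_1$, with $st$ even in $K_0$ and odd in $K_1$. Let $P,Q$ be the faces containing $st$, and call the other faces \emph{inner}. Each of $P,Q$ is odd in one weighting and even in the other. By Lemma~\ref{lem:parity}(i),
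\begin{equation}\label{eq:ear}
 \text{no ear through $st$ joins two vertices in the same class of an even inner face.}
\end{equation}

\noindent\textit{Claim. Every even inner face is a triangle with apex $s$ or $t$, whose base lies on an odd inner face.}

Let $C$ be an even inner triangle with apex $y$. If $y\notin\{s,t\}$, the 2-connected graph $K-y$ has a cycle through the base and $st$, contrary to \eqref{eq:ear}. The face across the base is odd in both weightings, so it is inner.

Suppose $C$ is an even inner quadrilateral. If $s\in V(C)$, then $t\notin V(C)$, and a path through $K-V(C)$ joins $t$ to the other vertex in the class of $s$. This contradicts \eqref{eq:ear}. So $s,t\notin V(C)$. Each of $P,Q$ shares an edge with $C$ by Lemma~\ref{lem:even}, and these edges are odd by Lemma~\ref{lem:parity}(ii). They are disjoint because $P\cap Q=st$.

Write $C=c_1c_2c_3c_4$, where $P$ consists of $st$, $c_1c_2$, an $(s,c_1)$-path and a $(t,c_2)$-path. By planarity, $Q$ consists of $st$, $c_3c_4$, an $(s,c_4)$-path and a $(t,c_3)$-path. There is an ear from $c_1$ to $c_3$ through $st$, so $c_2c_3$ and $c_4c_1$ are even by \eqref{eq:ear}. The ear from $c_1$ to $c_4$ through $s$ and the ear from $c_2$ to $c_3$ through $t$ are therefore odd. With $c_4c_1$ and $c_2c_3$, they form two disjoint odd cycles joined by $c_1c_2$ and $st$. The identity in Lemma~\ref{lem:parity}(iii) cannot hold in both weightings. This proves the claim.

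\smallskip
Let $q$ be the number of odd inner faces. If $q$ is even, the two weightings have $q$ and $q+2$ odd faces. If $q$ is odd, both have $q+1$. Proposition~\ref{prop:three} gives $q\in\{1,2,3\}$. By Lemma~\ref{lem:normal}, it suffices to identify the graph and its odd edges.

If $q=1$, let $Z$ be the odd inner face. Every vertex other than $s,t$ lies on an inner face, and hence on $Z$ by the claim. Every edge of $N$ outside $Z$ lies on an even inner triangle and is not its base. It is therefore odd and incident with $s$ or $t$. An odd edge of $Z$ lies on $P$ or $Q$, so $Z$ has at most two odd edges, and thus exactly one. As $Z$ is induced, it does not contain both terminals. If it contains one, we obtain C1. Otherwise the odd edge of $Z$ lies on a quadrilateral face with $st$, and planarity and $\delta(K)\ge3$ give C2.

If $q=2$, then $P,Q$ are both even in one weighting, which is $K_1$ by Lemma~\ref{lem:parity}(ii). So $K_0$ has four odd faces and no even quadrilateral, and is equivalent to a standard wheel. If it has at least four spokes, its hub is an apex. By the claim, $st$ is then the even spoke. If it has three spokes, each of its three even edges is the even spoke for some choice of hub. In either case we obtain C1.

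If $q=3$, both weightings have four odd faces. A twisted ring on $K$ has $v(K)-2$ even edges, while a standard wheel, $\Pi$ and $\Pi'$ have $v(K)-1$. Thus $K_1$ is equivalent to a twisted ring and $K_0$ is not. As $K$ has two disjoint cycles, $K_0$ is equivalent to $\Pi$. The three edges between its triangles are then even in $K_0$ and odd in $K_1$, a contradiction.
\end{proof}

\section{The general case}\label{sec:general}

A 2-connected weighted graph is \emph{reduced} if it is a digon, or has no vertex of degree 2 and no two parallel odd edges. Parallel odd edges in a free graph have equal weights. Reversing E1 and E2 therefore shows that every 2-connected free graph is an expansion of a reduced free graph. A \emph{split} of a 2-connected graph $H$ is a pair of networks whose parallel composition is $H$. It is \emph{proper} if both networks have at least two edges.

\begin{lemma}\label{lem:ring}
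Let $H$ be a reduced free graph other than a digon. If $H$ has a split into two balanced networks, then $H$ is a ring.
\end{lemma}

\begin{proof}
Two parallel edges in a 2-connected graph other than a digon are two paths of a theta. By Lemma~\ref{lem:parity}(i), every balanced 2-connected subgraph of $H$ other than a digon is therefore simple and has no subdivision of $K_4$. Lemma~\ref{lem:network}, applied to $H$ minus an edge, now shows that $H$ is unbalanced.

The blocks of the two networks form a cyclic chain. Each block $B$ is balanced and is attached to the rest of $H$ at two vertices. Suppose $B$ contains a subdivision of $K_{2,3}$, with vertices $x,y$ of degree 3. Since $B$ has no subdivision of $K_4$, the interiors of the three $(x,y)$-paths lie in distinct components of $B-\{x,y\}$. One component contains neither attachment vertex. The edges incident with it form a network $M$ with terminals $x,y$, and $M+xy$ has no subdivision of $K_4$. Lemma~\ref{lem:network} gives a vertex of degree 2 in $H$, a contradiction.

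Thus every block is outerplanar. Draw the blocks along a circle, each with all its vertices on its boundary. The faces within the blocks have weight $2$, and the edges between two such faces are odd by Lemma~\ref{lem:parity}(ii). The two remaining faces contain all vertices, and are odd because $H$ is unbalanced.
\end{proof}

\begin{lemma}\label{lem:dumbbell}
Let $H$ be a reduced free graph with no split into two balanced networks. If $H$ has a proper split, then $H$ is equivalent to a dumbbell.
\end{lemma}

\begin{proof}
Let $(N,M)$ be a proper split. Suppose first that $N$ is balanced. Then $M$ is not, so $\R(M)$ contains both parities. Since $0\notin\R(N)+\R(M)$, the set $\R(N)$ has a single element $a$. Joining the terminals of $N$ by an edge of weight $2-a$ gives a free balanced graph. By Lemmas~\ref{lem:parity}(i) and~\ref{lem:network}, and since $H$ has no vertex of degree 2, $N$ has two parallel edges. They have equal weights because $|\R(N)|=1$, so they are odd. This is a contradiction.

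Hence both networks of every proper split are unbalanced. The sets $\R(N)$ and $-\R(M)$ are disjoint and each contains both parities. Thus, for some $r$,
\[
 \R(N)=\{r,r+1\},\qquad\R(M)=\{1-r,2-r\}.
\]
We show by induction on $e(N)$ that $N$ is an arm of type $r$, after shifts at nonterminal vertices. The same then holds for $M$ with type $1-r$, proving the lemma. Apply Lemma~\ref{lem:network} to $N$. Each constituent network with at least two edges belongs to a proper split of $H$, so its residue set consists of two consecutive residues.

If $N$ is a series composition, then $|\R(N)|=2$ forces exactly one constituent to be a single edge. Induction and A1 apply.

If $N$ is a parallel composition, one constituent has no even path between the terminals, since otherwise $M$ completes a theta with three even paths. This constituent is a single odd edge, with weight in $\{r,r+1\}$. The other is an even edge with weight in $\{r,r+1\}$, or is an arm of type $r$ by induction. So A2 applies.

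Otherwise $N$ is obtained from $K-st$ by replacing edges with networks, where $K$ is simple and 3-connected. Choosing a path between the terminals of each constituent gives a weighting of $K-st$ to which Lemma~\ref{lem:cap} applies. The resulting cap is of kind C2 if $K-\{s,t\}$ has a cycle, and of kind C1 otherwise. It has $v(K)-3$ or $v(K)-2$ even edges, respectively. Thus the number of even edges does not depend on the chosen paths. A constituent with at least two edges would allow us to change the parity of exactly one edge. Hence all constituents are single edges, and $N$ is a cap after shifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sound}, it suffices to show that every reduced free graph $H$ is basic. A free digon has weight $2$ or is a ring. By Lemmas~\ref{lem:ring} and~\ref{lem:dumbbell}, we may assume that $H$ has at least three edges, no split into two balanced networks, and no proper split. Apply Lemma~\ref{lem:network} to $H$ minus an edge. All constituents are single edges, so $H$ is a triangle, three parallel edges, or a simple 3-connected graph. A triangle is not reduced. Three parallel edges have a split into balanced networks, since two of them have the same parity. In the last case $H$ is basic by Proposition~\ref{prop:three}.
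\end{proof}

Draw a cap $N$ of kind C1 or C2 by deleting $st$ from a plane embedding of $N+st$. The two faces at $st$ give two \emph{boundary paths}, and the other faces are the \emph{inner faces} of $N$. A cap of kind C0 is its own boundary path on both sides. Definition~\ref{def:cap} gives the following data for a cap of type $r$.
\begin{equation}\label{eq:caps}
\begin{array}{l|c|c}
\text{cap}&\text{weights of odd inner faces}&\text{weights of boundary paths}\\ \hline
\text{kind C0}&\text{none}&\text{equal}\\
\text{central}&\varepsilon\text{ (the face $Z$)},\ -\varepsilon&\sigma,\ \sigma\\
\text{any other}&\varepsilon\text{ (the face $Z$)}&r,\ r+1
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
In a plane graph, E1 preserves the face weights and E2 can be performed so as to add one face of weight $2$. So it suffices to embed the basic graphs. A ring has two odd faces, and a digon of weight $2$ has none. The odd faces of a twisted ring have weights $1,1,3,3$, and those of $\Pi$ and $\Pi'$ have weights $1,1,1,3$.

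Consider a dumbbell. The \emph{position} of a rung is the total weight of the rail edges added before it. The boundary paths of the first cap have position $0$, and the position of those of the second cap is the total weight of all rail edges. The \emph{color} of a rung or boundary path is the parity of its weight plus its position.

Draw the caps and the rail edges along a circle. No two rungs cross. Place the rungs of color 0 inside the circle and those of color 1 outside. Call a boundary path \emph{bad} if it faces the side assigned to the other color. If the boundary paths of a cap have different colors, draw the cap so that neither is bad. Otherwise exactly one is bad.

A face outside the caps consists of two rungs or boundary paths and the rail edges between them. It is odd exactly when their colors differ, and then it contains a bad path. By \eqref{eq:caps}, each cap accounts for at most one odd face, apart from the two inner faces of weights $1$ and $3$ in a central cap. Both inequalities follow.
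\end{proof}

\section{The extremal cases}\label{sec:extremal}

For a connected graph $G$, let $\mu(G)=e(G)-v(G)+1$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $G$ be $\Cz$-free with girth at least $g$. Suppose first that $G$ is 2-connected, and take the embedding constructed for Theorem~\ref{thm:faces}. We claim that
\[
 \Delta:=\sum_F\bigl(2k-\ell(F)\bigr)\le2c,
\]
where $F$ runs over the faces. Every even cycle has length at least $2k$, and the claim is clear for $g=2k$. For $g\in\{2k-2,2k-1\}$ we have $\Delta\le f_1-f_3\le2$.

Let $g=2k-3$ and suppose $\Delta>10$. The number $f_1+3f_3-\Delta$ is a nonnegative multiple of $4$. By Theorem~\ref{thm:faces}, it is zero and $(f_1,f_3)$ is $(3,3)$ or $(2,4)$. Thus every face has length $2k$, $2k-1$ or $2k-3$, and $G$ is an expansion of a dumbbell with two central caps. As $f_3\ge3$, the bad path of one cap lies on a face $F$ of length $2k-3$ outside the caps.

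Let $N$ be the expansion of this cap together with the rungs joining its terminals, and let $M$ be the network formed by the other edges. These rungs have the same color as both boundary paths of the cap, so they are drawn on the side opposite to the bad path. Hence $F$ is one of the two faces between $N$ and $M$. These two faces have total length at most $4k-3$. The two paths bounding $N$ form an even cycle, of length at least $2k$. So the two paths bounding $M$ have total length at most $2k-3$. Their union contains a cycle, because $M$ does. By the girth assumption, they are internally disjoint and form a cycle of length exactly $2k-3$. This is impossible if the dumbbell has a rail edge, since then $M$ is a series composition. Otherwise $M$ is the expansion of the other central cap, whose boundary is an even cycle. The claim follows.

Since $G$ has $\mu(G)+1$ faces, the claim says that
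\begin{equation}\label{eq:girth}
 e(G)\ge k\mu(G)+k-c,\qquad\text{that is,}\qquad (k-1)e(G)\le k(v(G)-2)+c.
\end{equation}
For $g\ge4$ we have $k\ge c$. Summing over blocks then extends \eqref{eq:girth} to every connected graph with a cycle. A disconnected graph can be made connected by adding bridges, and trees satisfy the bound for $n\ge4k-7$.

For the lower bound, put $\mu=\floor{(n-k-1+c)/(k-1)}$. It suffices to construct a connected example $G$ with $\mu(G)=\mu$ and order $(k-1)\mu+k+1-c$, and then to add pendant edges. For $c\in\{0,1\}$, join two vertices by one path of length $k-c$ and $\mu$ paths of length $k$.

For $c=5$ we have $k\ge5$ and $\mu\ge3$. Subdivide the complete graph on $\{z,x_1,x_2,x_3\}$ so that
\[
 zx_1,\ zx_2,\ zx_3,\ x_1x_2,\ x_1x_3,\ x_2x_3
 \quad\text{have lengths}\quad k-3,\ k-3,\ 2,\ 3,\ k-2,\ k-2.
\]
This graph has order $4k-7$, and its cycle lengths lie in $\{2k-3,2k-1,2k,4k-10\}$. Its $(z,x_1)$-paths have lengths in $\{k-3,k,k+3,3k-7\}$. Add $\mu-3$ new $(z,x_1)$-paths of length $k$. The new cycles have lengths in $\{2k-3,2k,2k+3,4k-7\}$. All these cycle lengths are at least $2k-3$, and none is divisible by $4$.
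\end{proof}

\begin{remark}\label{rem:small}
For $c\le1$, the proof gives the stated value whenever $n\ge k+1-c$, and the maximum is $n-1$ for smaller $n$. For $c=5$ and $n<4k-7$, inequality \eqref{eq:girth} gives $\mu\le2$. The shortest admissible cycle has order $2k-3$. A smallest admissible theta has paths of lengths $k,k,k-3$, since one of its cycles is even. So the maximum is $n-1$ for $n<2k-3$, is $n$ for $2k-3\le n<3k-4$, and is $n+1$ for $3k-4\le n<4k-7$. For $g=3$, the 2-connected case of \eqref{eq:girth} is Theorem~\ref{thm:CPR}.
\end{remark}

A \emph{Whitney switch} takes a split of a graph and reattaches one network with its terminals interchanged. It preserves the order, the size and all cycle lengths. Graphs related by a sequence of such switches are \emph{switching-equivalent}. A \emph{$q$-path} is a path of length $q$. All paths added in the next definition have new internal vertices.

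\begin{definition}\label{def:W}
Let $T$ be the hexagon $xabycdx$ with the chord $bc$ and terminals $x,y$. For $j\in\{0,1,2\}$, the family $\W_j$ consists of the following graphs.
\begin{enumerate}[label=\textbf{W\arabic*.}]
\item Take $m\ge1$ triangles $hu_iv_i$ $(1\le i\le m)$, any two of which share only $h$.
\item For each $i<m$, join $v_i$ to $u_{i+1}$ by one or more 3-paths. If just one is used, join each of its internal vertices to $h$ by any number of 3-paths, possibly none.
\item For exactly $j$ of the vertices $u_1,v_m$, add a new neighbor $p$, a copy of $T$ with terminals $h,p$, and any number of 3-paths from $h$ to $p$, possibly none.
\end{enumerate}
The graph $S_{7+2i}$ is obtained from $T$ by joining its terminals by one 2-path and $i$ 3-paths. The graph $R_9$ is obtained from $\Pi'$ by replacing each even edge with a 2-path. The graph $L_{11}$ is obtained from a member of $\W_1$ of order 8, with W3 applied at $u_1$, by adding a 4-path from $h$ to $v_1$.
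\end{definition}

The graph $R_9$ is an expansion of a graph equivalent to $\Pi'$, and the others are expansions of dumbbells. So all these graphs are $\Cz$-free. The smallest members of $\W_1$ and $\W_2$ are, up to switches, the graphs $L_8$ and $L_{13}$ of~\cite{HZ}.

Following~\cite{HZ}, let $d(G)=3v(G)-1-2e(G)$, so that $D(G)=v(G)-13+6d(G)$. The members of $\W_j$ have $d=2-j$. For a 2-connected plane graph, Euler's formula gives
\begin{equation}\label{eq:euler}
 2d(G)=10+\sum_F\bigl(\ell(F)-6\bigr).
\end{equation}
For a connected graph $N$, put $\kappa(N)=e(N)-3\mu(N)=d(N)-2$. A series composition of $N_1,N_2$ has $\kappa=\kappa(N_1)+\kappa(N_2)$, and a parallel composition has $\kappa=\kappa(N_1)+\kappa(N_2)-3$.

For the next three lemmas, $G$ is a 2-connected $\Cz$-free graph, and $H$ is a reduced basic graph of which $G$ is an expansion. Each edge of $H$ expands to a series-parallel network, called a \emph{strand}, whose paths between the terminals all have the weight of that edge. Let $\lambda$ denote the length of a shortest such path. Summing over the strands $S$, we have
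\begin{equation}\label{eq:strands}
 \kappa(G)=\sum_S\kappa(S)-3\mu(H),
\end{equation}
and the same formula holds for the expansion of a cap.

\begin{lemma}\label{lem:strand}
For every strand, $\kappa-\lambda$ is even and nonnegative. A strand with $\kappa\le2$ is a path. A strand with $\kappa=\lambda=3$ consists of internally disjoint 3-paths between its terminals.
\end{lemma}

\begin{proof}
The assertions hold for an edge and are preserved by series composition. In a parallel composition, the two shortest lengths $\lambda_1\le\lambda_2$ are congruent modulo $4$ and are those of two arcs of a cycle of $G$. So they are odd, and $\lambda_1+\lambda_2\ge6$. Hence $\kappa$ is odd and $\kappa\ge\lambda_1+\lambda_2-3\ge\max\{\lambda_1,3\}$. If $\kappa=\lambda_1=3$, then both parts have $\kappa=\lambda=3$.
\end{proof}

Put $(\beta_0,\beta_1,\beta_2,\beta_3)=(2,1,0,1)$, with indices modulo $4$. If $N\subseteq G$ is the expansion of a cap of type $r$, its \emph{excess} is $\xi(N)=\kappa(N)-\beta_r$.

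\begin{lemma}\label{lem:excess}
We have $\xi(N)\ge0$. If $\xi(N)=0$, then $r=3$ and $N=T$. If $\xi(N)=1$, then $r=1$ and $N$ is a 2-path. If $\xi(N)=2$ and $v(N)\le7$, then the cap is of kind C0 and $r$ is even.
\end{lemma}

\begin{proof}
For kind C0, the number $\kappa(N)$ is even, at least 2 for $r\in\{1,2\}$, and at least 4 for $r\in\{3,0\}$. The assertions follow from Lemma~\ref{lem:strand}.

For the other kinds, let $\ell_1,\ell_2\ge2$ be the lengths of the boundary paths of $N$. Summing over its $\mu(N)$ inner faces gives
\[
 2\kappa(N)=\ell_1+\ell_2+\sum_F\bigl(\ell(F)-6\bigr).
\]
The face corresponding to $Z$ has length at least 5, since $Z$ has at least two even edges. If the cap is not central, \eqref{eq:caps} gives $\ell_1+\ell_2\ge5+2\beta_r$, so $\xi(N)\ge2$. For a central cap, we obtain the following lower bounds.
\[
\begin{array}{c|c|c|c|c}
(\sigma,\varepsilon)&r&\ell_1,\ell_2&\text{odd inner faces}&\xi(N)\\ \hline
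(3,1)&3&3,3&5,3&0\\
(1,1)&1&5,5&5,3&2\\
(3,3)&2&3,3&7,5&3\\
(1,3)&0&5,5&7,5&3
\end{array}
\]
Each length exceeds its lower bound by a multiple of $4$, so $\xi(N)$ is even in the first row. If $\xi(N)=0$, then $Z$ expands to a pentagon, and so $Z$ has three edges. The cap then has three odd and two even edges. By \eqref{eq:strands} and Lemma~\ref{lem:strand}, their strands are edges and 2-paths, and $N=T$.

Finally, suppose $\xi(N)=2$ and $v(N)\le7$. Since $v(N)=\kappa(N)+2\mu(N)+1$ and $\mu(N)\ge2$, we have $r=2$ and $\mu(N)=2$. The cap is then of kind C1 with $\varepsilon=3$. So $N-s$ has a cycle of length at least 7, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $d(G)\le1$, or that $d(G)=2$ and $v(G)\le11$. Then $G$ is switching-equivalent to a member of $\W_0\cup\W_1\cup\W_2\cup\{S_7,S_9,S_{11},R_9,L_{11}\}$.
\end{lemma}

\begin{proof}
If $H$ is a digon of weight $2$, then $d(G)\ge5$ by \eqref{eq:euler}. For a twisted ring, the faces $A,B$ expand to cycles of length at least 5 with different residues. The odd faces thus have lengths at least $5,7,3,5$, and $d(G)\ge3$. For $\Pi$, formula \eqref{eq:strands} gives $d(G)\ge4$. For $\Pi'$ it gives $d(G)\ge2$, with equality only if $G=R_9$. Two cases remain.

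\medskip\noindent
\emph{Case 1. $H$ is a ring.}
By \eqref{eq:euler}, $d(G)=2$ and both odd faces $A,B$ of $G$ are triangles. If they coincide as cycles, then $G=K_3\in\W_0$. Otherwise they share at most one vertex. If they were disjoint, $H$ would have as many even faces as edges outside $A\cup B$. Summing all face weights would then give $w(A)+w(B)=0$, which is false. So $A=hu_1v_1$ and $B=hu_2v_2$.

An edge of $H$ outside these faces is odd. Since $H$ is reduced, it joins $A-h$ to $B-h$. Its ends are joined in $A\cup B$ by paths of lengths $2,3,4$, so it has weight $3$. Two such edges are not parallel, and would form a cycle of weight $0$ with two edges of $A\cup B$. Hence there is exactly one. Now \eqref{eq:strands} and Lemma~\ref{lem:strand} show that its strand consists of 3-paths and that the other strands are paths. Thus $G\in\W_0$.

\medskip\noindent
\emph{Case 2. $H$ is equivalent to a dumbbell.}
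Let $N_1,N_2$ be the expansions of the caps, with $\xi(N_1)\le\xi(N_2)$. After Whitney switches, every step A1 leaves the same terminal $h$ fixed. Choose a shortest path in the strand of each rail edge. These form a path $p_ap_{a+1}\cdots p_b$, where the integer $a$ is chosen congruent to the type of $N_1$. An arm with terminals $h,p_i$ then has type $i$, and $N_2$ has type $1-b$. Put
\[
 I=\{i:a\le i\le b,\ i\equiv0\text{ or }1\pmod4\}.
\]
A rung at $p_i$ has weight $1$ if $i\in I$, and weight $3$ otherwise. We have
\[
 d(G)=\kappa(N_1)+\kappa(N_2)-1+\sum_{\text{rail strands }S}\kappa(S)+\sum_{\text{rung strands }S}\bigl(\kappa(S)-3\bigr).
\]
The first sum is at least $b-a$. A term of the second sum is nonnegative unless the strand is a single edge $hp_i$ with $i\in I$, when it equals $-2$. Induction on $b-a$ gives $b-a-2|I|-1=-\beta_a-\beta_{1-b}$. Consequently,
\[
 d(G)=\xi(N_1)+\xi(N_2)+\eta,
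\]
where $\eta$ is even and nonnegative.

If both excesses are $0$, Lemma~\ref{lem:excess} gives $N_1=N_2=T$, $a\equiv3$ and $b\equiv2\pmod4$. Then $v(G)\ge13$, so $d(G)\le1$. Thus $\eta=0$ in every case. This means that every $hp_i$ with $i\in I$ is a rung strand, every rail strand has $\kappa=\lambda$, and every other rung strand has $\kappa=3$. The chosen path of a rail strand has no internal vertex $p_i$ with $i\in I$. By Lemma~\ref{lem:strand}, each rail strand is a path, or consists of 3-paths from $p_i$ to $p_{i+3}$ with $i\equiv1\pmod4$. Since $H$ is reduced, the other rung strands end at vertices $p_i$ with $i\notin I$, and so consist of 3-paths.

By Lemma~\ref{lem:excess}, the excess pairs $(0,0)$, $(0,1)$ and $(1,1)$ now give members of $\W_2$, $\W_1$ and $\W_0$, respectively, up to switches on the copies of $T$.

For the remaining pair $(0,2)$, we have $N_1=T$ and may take $a=-1$. Then
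\[
 11\ge v(G)\ge b+5+v(N_2).
\]
By Lemma~\ref{lem:excess}, $N_2$ is a strand and $b\in\{-1,1,3\}$. If $b=-1$, then $N_2$ is a 2-path and $G\in\{S_7,S_9,S_{11}\}$. If $b=1$, then $N_2$ is a 4-path, and if $b=3$, it is a 2-path. In both cases all eleven vertices are accounted for, and $G=L_{11}$ up to a switch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
A 2-connected $\Cz$-free graph is bound-tight exactly when $d\le1$. Among the graphs listed in Lemma~\ref{lem:dense}, this holds precisely for the members of $\W_1\cup\W_2$. This proves (i).

For (ii), we pass to blocks as in~\cite{HZ}. By Theorem~\ref{thm:general}, every $\Cz$-free graph has $D\ge0$, and it is extremal exactly when $D\le11$. A graph with $q$ components satisfies $D(G)=19(q-1)+\sum_BD(B)$. So the stated conditions are sufficient, and an extremal graph is connected with $\sum_BD(B)\le11$.

Let $B$ be a 2-connected block of an extremal graph. Then $v(B)+6d(B)\le24$, and $v(B)+d(B)$ is odd. Either Lemma~\ref{lem:dense} applies, or $d(B)=3$ and $v(B)\in\{4,6\}$. In the latter case $B$ is a 4-cycle or a theta with seven edges. The only such graph without a 4-cycle is the theta with paths of lengths $1,2,4$, which is $T$. The values in the table follow by counting vertices and edges.
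\end{proof}

\section*{Declaration on the Use of AI}

This paper was produced by an AI system. No proof relies on a computer calculation.

\end{document}
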